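\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{fact}[theorem]{\indent Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent Definition}
\newtheorem{example}[theorem]{\indent Example}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\D{{\mathbf D}}
\def\PP{{\mathbf P}}

\title[Gauss map of complex hypersurfaces]{Value distribution of the Gauss map of complete complex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Gauss map of a complete nonflat complex hypersurface in $\C^{n+1}$ omits at most $3n$ hyperplanes in general position, and at most $n+2$ if it has maximal rank. It also meets every very general hypersurface of degree at least $2n+2$. No assumption is made on the complex structure, the curvature or properness. In the algebraic case the first bound drops to $2n$, and the corresponding bound for the Lagrangian Gauss map of special improper affine fronts in $\R^{2n+1}$ is $n(n+1)$. All five numbers are optimal for every $n$.
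\end{abstract}

\maketitle

\section*{Introduction}
By the representation formula of Mart\'inez \cite{Ma}, an improper affine front in $\R^3$ is determined by a regular holomorphic curve in $\C^2$, and its Lagrangian Gauss map is the Gauss map of that curve. Kawakami and Nakajo \cite{KN} showed that this map, if nonconstant, omits at most three values when the front is weakly complete and at most two when it is complete. Both numbers are attained. The first is the counterpart of the number four in Fujimoto's theorem \cite{Fu2} on minimal surfaces in $\R^3$. For surfaces in higher codimension the answer is also known. By Fujimoto \cite{Fu3} and Ru \cite{Ru}, the Gauss map of a complete nonflat minimal surface in $\R^m$ omits at most $m(m+1)/2$ hyperplanes in general position.

Much less is known when the dimension of the submanifold grows. Fujimoto \cite{Fu1} obtained defect relations for the Gauss map of a complete complex submanifold whose universal covering is $\C^n$ or a ball, and later work such as \cite{RS} kept this hypothesis. It was removed recently by Dong, Lv and Xuan \cite{DLX}, who restrict the Gauss map to a suitable complete curve and apply the theory for surfaces. For a hypersurface of $\C^{n+1}$ their theorem bounds the number of omitted hyperplanes by $(n+1)(n+2)/2$. For a single generic omitted hypersurface, Huynh \cite{Hu} obtained a degree bound for minimal surfaces, which grows faster than exponentially with the ambient dimension.

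The aim of this paper is to find the exact constants for complex hypersurfaces of every dimension. They turn out to be linear in $n$. Section 1 fixes the notation and describes the examples. In Section 2 we prove that a Gauss map of maximal rank, ramified over a normal crossing divisor, satisfies a ramification estimate with the constant $n+2$ (Theorem \ref{maxrank}). Section 3 contains the main result: \emph{the Gauss map of a complete nonflat complex hypersurface in $\C^{n+1}$ omits at most $3n$ hyperplanes in general position}. Equivalently, among any $3n+1$ directions in general position, one is tangent to the hypersurface somewhere. We prove this as a curvature estimate which allows ramification (Theorem \ref{main}). In Section 4 we show that the Gauss map meets every very general hypersurface of degree at least $2n+2$, and that $2n+1$ does not suffice (Theorem \ref{generic}). This is the analogue for Gauss maps of the logarithmic Kobayashi conjecture, in the optimal degree. In Section 5 we treat algebraic submanifolds of any codimension and reduce the problem to curves (Theorem \ref{reduction}). This gives the sharp bounds $2n$ for hypersurfaces and $n(n+1)$ for special improper affine fronts (Corollary \ref{algebraic}). For $n=1$, the bounds $3n$ and $2n$ are the two numbers of \cite{KN}.

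Several tools come from earlier work. The complete metric on a linear section in Lemma \ref{slice} is that of \cite{DLX}, and the Schwarz lemma argument there is Osserman's \cite{Os}. The use of Jacobians and singular volume forms goes back to Carlson and Griffiths \cite{CG}, and the rescaling principle for Gauss maps is due to Ros \cite{Ros}. What is new is the following. We use sections in $n$ directions at once to estimate the Jacobian of the Gauss map, instead of applying a value distribution theorem to one section. We then remove the rank hypothesis by rescaling to a cylinder. For transcendental submanifolds of higher codimension we do not obtain the sharp constant.

\section{Preliminaries}
A \emph{complex submanifold} of $\C^m$ is a holomorphic immersion $X\colon M\to\C^m$ of a connected complex manifold of dimension $n\ge1$. We write $ds^2$ for the induced metric, $A$ for the second fundamental form and $B(p,R)$ for an intrinsic ball. We denote by $d(p)$ the infimum of the lengths of divergent paths starting at $p$. The \emph{Gauss map} $\gamma$ sends $p$ to $dX(T_pM)$, regarded as a point of $\PP(\bigwedge^n\C^m)$. We call $M$ \emph{flat} if $\gamma$ is constant. The \emph{rank} of $\gamma$ is the maximal rank of $d\gamma$. The unit disk is denoted by $\D$, and a \emph{lift} of a map into a projective space is a holomorphic, nowhere vanishing vector of homogeneous coordinates.

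For a hypersurface $X=(z_0,\dots,z_n)$ we regard $\gamma$ as a map into the dual projective space $\PP^n$. In local coordinates $\zeta_1,\dots,\zeta_n$ it has the lift $\nu=(\nu_0,\dots,\nu_n)$ given by
\begin{equation}\label{nu}
\nu_j\,d\zeta_1\wedge\dots\wedge d\zeta_n=(-1)^j\,dz_0\wedge\dots\wedge\widehat{dz_j}\wedge\dots\wedge dz_n .
\end{equation}
Under a change of coordinates $\nu$ is multiplied by the Jacobian. By the Cauchy--Binet formula, $d\zeta_1\wedge\dots\wedge d\zeta_n$ has norm $1/|\nu|$. A hyperplane of $\PP^n$ corresponds to a direction in $\C^{n+1}$, and $\gamma$ omits the hyperplane exactly when that direction is nowhere tangent to $M$.

Hypersurfaces are in \emph{$N$-subgeneral position} on a projective variety $V$ if no point of $V$ lies on more than $N$ of them. They are in \emph{general position} if this holds with $N=\dim V$.

\begin{definition}
Let $D=\{P=0\}$ be a hypersurface and $m\in\{2,3,\dots,\infty\}$. We say that $\gamma$ is \emph{ramified over $D$ with multiplicity at least $m$} if, for every holomorphic map $\phi\colon\D\to M$ and every lift $f$ of $\gamma\circ\phi$, the function $P(f)$ vanishes identically or has only zeros of order at least $m$.
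\end{definition}

Equivalently, either $\gamma(M)\subset D$ or every component of $\gamma^*D$ has multiplicity at least $m$. For $m=\infty$ this says that $\gamma(M)$ is contained in $D$ or disjoint from it. The property passes to submanifolds of $M$ and, by the Hurwitz theorem, to the limits in the following standard lemma.

\begin{lemma}\label{limit}
Let $X_i\colon M_i\to\C^m$ be $n$-dimensional complex submanifolds with $X_i(p_i)=0$. Suppose that $R_i\to\infty$, that $B(p_i,R_i)$ is relatively compact, and that $|A_i|\le2$ on it. Then a subsequence converges to a complete complex submanifold $M$ with $|A|\le2$ and with a base point $p$, in the following sense. Each point of $M$ has a neighborhood which is a uniform limit of holomorphic graphs contained in the $M_i$, and at $p$ these graphs are centered at $p_i$.
\end{lemma}
\begin{proof}
There is $c>0$ such that, around each point of $B(p_i,R_i-1)$, $M_i$ is a graph of slope at most one over the tangent ball of radius $4c$. By Montel's theorem a subsequence of the graphs at $p_i$ converges. Let $M$ be the maximal analytic continuation of the limit germ. Call a point of $M$ good if its germ is a limit of germs of $M_i$ at points within a bounded distance of $p_i$. By Vitali's theorem the corresponding graphs converge over a ball of radius $2c$. So the closed ball of radius $c$ about a good point is compact and consists of good points. Hence every point is good and $M$ is complete.
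\end{proof}

We shall use the following two results.

\begin{fact}[Nochka, see {\cite[Section 2.4]{Fu3}}]\label{nochka}
Let $L_1,\dots,L_q$ be linear forms defining hyperplanes in $N$-subgeneral position in $\PP^k$, where $q>2N-k+1$ and $N\ge k$. There are numbers $0<w_j\le\tilde w\le1$ such that
\[
\sum_jw_j=k+1+\tilde w\,(q-2N+k-1),\qquad \tilde w\ge\frac{k+1}{2N-k+1},
\]
and with the following property. Given a set $J$ of at most $N+1$ indices and numbers $E_j\ge1$, there is $I\subset J$ such that the $L_j$, $j\in I$, are linearly independent and $\prod_{j\in J}E_j^{w_j}\le\prod_{j\in I}E_j$.
\end{fact}

\begin{fact}[Pacienza and Rousseau \cite{PR}]\label{PRfact}
Let $D\subset\PP^n$ be a very general hypersurface of degree $d$, and let $Y\not\subset D$ be a subvariety of dimension $k$. Let $\pi\colon Z\to Y$ be a log resolution of $(Y,Y\cap D)$ and $E=\pi^{-1}(D)_{\rm red}$. Then $K_Z(E)\otimes\pi^*\mathcal O(2n+1-k-d)$ has a nonzero section.
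\end{fact}

Here \emph{very general} means outside a countable union of proper subvarieties of the parameter space. We close this section with the examples which show that our estimates are sharp.

\begin{example}[Hypersurfaces of Voss type]\label{voss}
A component of $\{e^{z_0}+\dots+e^{z_n}=1\}$ is closed in $\C^{n+1}$, hence complete. Its Gauss map $[e^{z_0}:\dots:e^{z_n}]$ has rank $n$. It omits the coordinate hyperplanes and the hyperplane $\{a_0+\dots+a_n=0\}$, that is, $n+2$ hyperplanes in general position.
\end{example}

\begin{example}[Cylinders]\label{cylinders}
Let $V$ be a projective variety of dimension $N$ containing a line $L$, and let $a_1,\dots,a_s\in L$ be distinct. Choose, one after another, $N$ general hyperplanes through each $a_i$. Each new hyperplane lowers the dimension of every intersection of the earlier ones on $V$, except possibly at $a_i$, and only $N$ of the hyperplanes pass through $a_i$. We thus get $sN$ hyperplanes in general position on $V$ which meet $L$ only at the $a_i$.

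The Gauss image of $\{e^{z_0}+e^{z_1}=1\}\subset\C^{n+1}$ is a line minus three points, so it omits $3n$ hyperplanes in general position. The Gauss image of $\{z_0z_1=1\}\subset\C^{n+1}$ is a line minus two points, so it omits $2n$.
\end{example}

\section{A ramification estimate for Gauss maps of maximal rank}

\begin{theorem}\label{maxrank}
Let $M$ be a complete complex hypersurface in $\C^{n+1}$ whose Gauss map $\gamma$ has rank $n$. Let $D_1,\dots,D_q\subset\PP^n$ be smooth hypersurfaces with normal crossings. If $\gamma$ is ramified over each $D_j$ with multiplicity at least $m_j$, then
\[
\sum_{j=1}^q\Bigl(1-\frac1{m_j}\Bigr)\deg D_j\le n+2 .
\]
\end{theorem}

Example \ref{voss} gives equality. We shall prove a more flexible statement, which is needed in Section 3. Let $D_j=\{P_j=0\}\subset\PP^n$ be hypersurfaces of degree $d_j$, let the $m_j$ be finite, and put $\theta_j=1-1/m_j$.

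\begin{definition}
Positive numbers $\beta_1,\dots,\beta_q$ are \emph{admissible} if there is a constant $C$ such that
\[
|\det(a,b_1,\dots,b_n)|\le C\prod_j|P_j(a)|^{\beta_j}
\]
for all $a,b_1,\dots,b_n\in\C^{n+1}$ with $|a|=1$, $\prod_jP_j(a)\ne0$, $|b_i|\le1$ and $|dP_j(a)b_i|\le|P_j(a)|^{\theta_j}$ for all $i,j$.
\end{definition}

\begin{lemma}\label{adm}
If the $D_j$ are smooth with normal crossings, then $\beta_j=\theta_j$ is admissible. If they are hyperplanes as in Fact \ref{nochka} with $k=n$, then $\beta_j=w_j\theta_j$ is admissible.
\end{lemma}
\begin{proof}
By compactness we may assume that $a$ is close to a fixed unit vector $a_0$. Put $J=\{j:P_j(a_0)=0\}$. The other $|P_j(a)|$ are bounded below. Let $I\subset J$ be such that the covectors $dP_j(a_0)$, $j\in I$, are independent. Complete the $dP_j(a)$, $j\in I$, to a basis by constant covectors, and apply this basis to $(a,b_1,\dots,b_n)$. The row belonging to $j\in I$ has the entries $d_jP_j(a)$ and $dP_j(a)b_i$, all of which are $O(|P_j(a)|^{\theta_j})$. Hence
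\[
|\det(a,b_1,\dots,b_n)|\le C\prod_{j\in I}|P_j(a)|^{\theta_j}.
\]
In the first case take $I=J$. In the second case take the set $I$ given by Fact \ref{nochka} for $E_j=|P_j(a)|^{-\theta_j}$, $j\in J$.
\end{proof}

We need two more lemmas. The first is a form of the Schwarz lemma.

\begin{lemma}\label{schwarz}
Let $F$ be holomorphic on $\D$ with $|F|\le1$ and $F(0)\ne0$. If all zeros of $F$ have order at least $m$, then $|F'(0)|\le m|F(0)|^{1-1/m}$.
\end{lemma}
\begin{proof}
Write $F=Be^{-G}$, where $B$ is a Blaschke product and $\Re G\ge0$. Let the zeros of $B$ have moduli $e^{-x_l}$ and orders $\mu_l\ge m$. Then
\[
T:=-\log|F(0)|=\sum_l\mu_lx_l+\Re G(0),\qquad
\Bigl|\frac{F'(0)}{F(0)}\Bigr|\le2\sum_l\mu_l\sinh x_l+2\Re G(0).
\]
We have $x_l\le T/m$, and $(\sinh x)/x$ is increasing and at least one. So the last expression is at most $2m\sinh(T/m)\le me^{T/m}$.
\end{proof}

The second lemma produces large disks in every direction, without any bound on the curvature.

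\begin{lemma}\label{slice}
Let $M$ be a complete complex hypersurface, $\varepsilon>0$ and $K=2^{1/\varepsilon}$. Let $v\ge0$ be a continuous function on $M$ such that $\log v-\varepsilon\log|\nu|$ is plurisubharmonic in every chart. Suppose that $v(p)>0$ and $v\le2v(p)$ on $B(p,R)$. Then for each unit vector $e\in T_pM$ there are a holomorphic map $\phi\colon\D\to M$ and a lift $f$ of $\gamma\circ\phi$ such that
\[
\phi(0)=p,\quad \phi'(0)\in\C e,\quad |\phi'(0)|\ge R/K,\quad |f(0)|=1,\quad |f|\le K .
\]
\end{lemma}
\begin{proof}
Choose affine functions $y_2,\dots,y_n$ on $\C^{n+1}$ which vanish at $X(p)$ and are part of a unitary coordinate system, such that their differentials are orthonormal on $T_pM$ and annihilate $e$. On $M$ put $\Theta=dy_2\wedge\dots\wedge dy_n$, with $\Theta=1$ if $n=1$. Then $|\Theta|\le1$ and $|\Theta|(p)=1$. Let $S$ be the component through $p$ of the curve $\{y_2=\dots=y_n=0,\ \Theta\ne0\}$.

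Along $S$ we use charts of $M$ of the form $(\zeta,y_2,\dots,y_n)$. By \eqref{nu}, $\nu\,d\zeta$ is a well-defined $\C^{n+1}$-valued holomorphic one-form on $S$, and
\[
d\sigma:=|\nu|\,|d\zeta|=ds/|\Theta|\ge ds .
\]
This metric is complete. Indeed, a divergent path in $S$ of finite $ds$-length converges in $M$ to a zero of $\Theta$. Along it $|\Theta|$ is at most a constant times the remaining length, so its $d\sigma$-length is infinite.

Let $U\subset B(p,R)$ be the $d\sigma$-ball of radius $R$ about $p$. Since $X$ is bounded and nonconstant on $U$, there is a universal covering map $\phi\colon\D\to U$ with $\phi(0)=p$. Write $\phi^*(\nu\,d\zeta)=g(t)\,dt$. Then $g$ is a lift of $\gamma\circ\phi$ and $|g(0)|=|\phi'(0)|$. By hypothesis,
\[
\log|g|+\frac1\varepsilon\log\frac{2v(p)}{v\circ\phi}
\]
is a superharmonic majorant of the subharmonic function $\log|g|$. The least harmonic majorant of $\log|g|$ therefore exists and lies below it. So there is a nowhere vanishing holomorphic function $h$ on $\D$ with
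\[
|g|\le|h|,\qquad |h(0)|\le K|g(0)| .
\]

Put $\tau(t)=\int_0^th\,dt$, and let $\{|\tau|<R_1\}$ be the largest disk on which the inverse branch fixing $0$ is defined. The Schwarz lemma gives $R_1\le|h(0)|$. Suppose that $R_1<R$. Each radius of this disk then gives a path in $U$ from $p$ of $d\sigma$-length at most $R_1$. This path converges in $U$, so its lift converges in $\D$. Since $h$ has no zeros, the inverse branch extends across every boundary point, which contradicts the choice of $R_1$. Hence $R\le R_1\le K|\phi'(0)|$. Finally, take $f=|h(0)|\,g/(|g(0)|\,h)$.
\end{proof}

\begin{proposition}\label{key}
Let $M$ be a complete complex hypersurface in $\C^{n+1}$ whose Gauss map has rank $n$ and is ramified over each $D_j$ with multiplicity at least $m_j$. If the $\beta_j$ are admissible, then $\sum_j\beta_jd_j\le n+2$.
\end{proposition}
\begin{proof}
Suppose not, and choose $0<\beta_j'<\beta_j$ with $\varepsilon:=\sum_j\beta_j'd_j-n-2>0$. Put $D=\bigcup D_j$. Outside the proper analytic subset $\gamma^{-1}(D)$ define
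\begin{equation}\label{v}
v=\frac{|\det(\nu,\partial_1\nu,\dots,\partial_n\nu)|\;|\nu|^{\varepsilon}}{\prod_j|P_j(\nu)|^{\beta_j'}} .
\end{equation}
Under a change of coordinates the determinant is multiplied by the $(n+2)$-nd power of the Jacobian, so $v$ is independent of the chart. Since $\gamma$ has rank $n$, we have $v\not\equiv0$.

We first prove a pointwise estimate. Let $p\notin\gamma^{-1}(D)$, and choose coordinates for which $\partial_1,\dots,\partial_n$ are orthonormal at $p$. Then $a=\nu(p)$ is a unit vector. Suppose that we are given maps $\phi_i\colon\D\to M$ with $\phi_i(0)=p$, $\phi_i'(0)=\kappa_i\partial_i$ and $|\kappa_i|\ge\rho$. Suppose also that $\gamma\circ\phi_i$ has a lift $f_i$ with $|f_i(0)|=1$ and $|f_i|\le K$. We may assume that $f_i(0)=a$, and then $f_i'(0)\equiv\kappa_i\partial_i\nu(p)$ modulo $a$. The Cauchy estimate and Lemma \ref{schwarz}, applied to a constant multiple of $P_j(f_i)$, give
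\[
|f_i'(0)|\le K,\qquad |dP_j(a)f_i'(0)|\le C|P_j(a)|^{\theta_j}.
\]
By admissibility,
\begin{equation}\label{pointwise}
v(p)\le C_K\,\rho^{-n}\prod_j|P_j(a)|^{\beta_j-\beta_j'},
\end{equation}
where $C_K$ does not depend on $p$ or $\rho$.

Apply \eqref{pointwise} first to small straight disks in a chart, for which $\rho$ and $K$ are locally uniform. It shows that $v$ extends continuously by zero across $\gamma^{-1}(D)$. By \eqref{v}, $\log v-\varepsilon\log|\nu|$ is then plurisubharmonic in every chart.

Next fix $T>0$. There is a point $p$ with $v(p)>0$ such that $v\le2v(p)$ on $B(p,Tv(p)^{-1/n})$. Otherwise we could find points $p_l$ with $v(p_{l+1})>2v(p_l)>0$ and ${\rm dist}(p_l,p_{l+1})\le Tv(p_l)^{-1/n}$. They would converge by completeness, while $v(p_l)\to\infty$. At such a point $p$, Lemma \ref{slice} provides the disks $\phi_i$ with $K=2^{1/\varepsilon}$ and $\rho=Tv(p)^{-1/n}/K$. So \eqref{pointwise} gives $v(p)\le CT^{-n}v(p)$, with $C$ independent of $T$. This is impossible for large $T$.
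\end{proof}

\begin{proof}[Proof of Theorem \ref{maxrank}]
If the inequality fails, it still fails when each infinite $m_j$ is replaced by a large integer. This contradicts Lemma \ref{adm} and Proposition \ref{key}.
\end{proof}

\section{The maximal number of exceptional hyperplanes of the Gauss map}
We now drop all assumptions on the rank.

\begin{theorem}\label{main}
Let $H_1,\dots,H_q$ be hyperplanes in general position in $\PP^n$, and let $m_j\in\{2,3,\dots,\infty\}$ satisfy
\[
\sum_{j=1}^q\Bigl(1-\frac1{m_j}\Bigr)>3n .
\]
There is a constant $C$, depending only on the $H_j$ and the $m_j$, with the following property. If the Gauss map of a complex hypersurface $M$ in $\C^{n+1}$ is ramified over each $H_j$ with multiplicity at least $m_j$, then
\[
|A|(p)\le C/d(p)\qquad\text{for all }p\in M .
\]
\end{theorem}

When $M$ is complete we have $d(p)=\infty$, and so we obtain the following.

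\begin{corollary}\label{3n}
The Gauss map of a complete nonflat complex hypersurface in $\C^{n+1}$ omits at most $3n$ hyperplanes in general position.
\end{corollary}

By Example \ref{cylinders}, the number $3n$ is attained by a properly embedded hypersurface.

Complete hypersurfaces with degenerate Gauss map need not be cylinders. An example is $z_0=z_2z_1+z_3z_1^2$. The proof of Theorem \ref{main} rests on the fact that they are cylinders when the curvature is bounded. For rank one, Abe \cite{Ab} proved this without a curvature bound.

\begin{lemma}\label{cyl}
Let $M$ be a complete complex hypersurface in $\C^{n+1}$ with bounded $|A|$, and let $k\ge1$ be the rank of $\gamma$. Then $\gamma(M)$ lies in a linear subspace $\Lambda\cong\PP^k$. Moreover $M$ contains a complete hypersurface $M'$ of an affine subspace $\C^{k+1}$, with bounded second fundamental form, whose Gauss map is $\gamma|_{M'}\colon M'\to\Lambda$ and has rank $k$.
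\end{lemma}
\begin{proof}
Near a point of rank $k$, write $M$ as a graph $z_0=F(z_1,\dots,z_n)$. The kernels of the Hessian of $F$ form a holomorphic distribution $\mathcal N$ of rank $n-k$. For a holomorphic section $\xi$ of $\mathcal N$, differentiating $\sum_bF_{ab}\xi^b=0$ gives
\begin{equation}\label{null}
\sum_bF_{abc}\xi^b+\sum_bF_{ab}\,\partial_c\xi^b=0 .
\end{equation}
Let $\eta$ be another section. Contracting with $\eta^a$ gives $\sum_{a,b}F_{abc}\eta^a\xi^b=0$. Contracting with $\eta^c$ then gives $\partial_\eta\xi\in\mathcal N$. So the leaves of $\mathcal N$ are open subsets of affine subspaces. Since $dF$ is constant on each leaf, their graphs are affine too.

Let $x$ be a point of the graph, and let $u\in T_xM$ be tangent to the leaf. The map $c(t)=\exp_x(tu)$, $t\in\C$, is real analytic. It satisfies $X(c(t))=X(x)+t\,dX(u)$ and $\gamma(c(t))=\gamma(x)$ for small $t$, hence for all $t$. So $F$ continues analytically along the whole line, with constant gradient. Its Hessian along the line is an entire function of $t$, and it is bounded because $|A|$ is bounded. By Liouville's theorem it is constant. Thus the first term of \eqref{null} vanishes, and $\partial_c\xi\in\mathcal N$ for every $c$. This means that $\mathcal N$ is a constant subspace, and then $dF|_{\mathcal N}$ is constant as well.

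By analyticity, all tangent spaces of $M$ contain a fixed subspace $W$ of dimension $n-k$. Let $\Lambda$ be the set of hyperplanes containing $W$. Let $M'$ be the component, through our point, of a fiber of the orthogonal projection $M\to W$. It is a closed submanifold of $M$, and $M$ is locally the product of $M'$ and $W$. So $M'$ has the stated properties.
\end{proof}

\begin{lemma}\label{blowup}
Let $M_i$ be complex hypersurfaces in $\C^{n+1}$ on which $|A|\,d$ is not uniformly bounded. Then there are $1\le k\le n$, a linear subspace $\Lambda\cong\PP^k$ of $\PP^n$, and a complete hypersurface $M'$ in $\C^{k+1}$ with bounded second fundamental form, whose Gauss map $\gamma'\colon M'\to\Lambda$ has rank $k$. If the Gauss maps of all the $M_i$ are ramified over a hypersurface $D$ with multiplicity at least $m$, then so is $\gamma'$.
\end{lemma}
\begin{proof}
After relabeling, there are $x_i\in M_i$ and $r_i<d(x_i)$ with $r_i|A|(x_i)\to\infty$. Let $p_i$ maximize $|A|(x)\,(r_i-{\rm dist}(x,x_i))$ on the closure of $B(x_i,r_i)$. Translate $X_i(p_i)$ to the origin and rescale so that $|A|(p_i)=1$. Then $|A|\le2$ on relatively compact balls about $p_i$ whose radii tend to infinity. Lemma \ref{limit} gives a complete nonflat limit, to which we apply Lemma \ref{cyl}.
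\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that all the $m_j$ are finite. Put $\theta_j=1-1/m_j$. If there is no such constant, take $k$, $\Lambda$ and $M'$ as in Lemma \ref{blowup}. Let $l$ be the number of the $H_j$ which contain $\Lambda$, and put $N=n-l$. By general position we have $N\ge k$, and the other $H_j$ cut out hyperplanes in $N$-subgeneral position in $\Lambda$. From now on sums run over these hyperplanes. We have
\[
\delta:=\sum\theta_j>3n-l\ge3N .
\]
In particular there are more than $2N-k+1$ of them, so Fact \ref{nochka} applies. Since $w_j\le\tilde w$,
\begin{align*}
\sum w_j\theta_j&\ge\sum w_j-\tilde w\sum(1-\theta_j)=k+1+\tilde w\,(\delta-2N+k-1)\\
&>k+1+\frac{(k+1)(N+k-1)}{2N-k+1}\ge k+2 .
\end{align*}
The last step holds because the numerator is at least $2N$ and the denominator is at most $2N$. By Lemma \ref{adm} the numbers $w_j\theta_j$ are admissible on $\Lambda$. This contradicts Proposition \ref{key} for $M'$.
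\end{proof}

\section{The maximal degree of a very general exceptional hypersurface}

\begin{theorem}\label{generic}
Let $D\subset\PP^n$ be a very general hypersurface of degree $d\ge2n+2$. There is a constant $C$ such that $|A|(p)\le C/d(p)$ on every complex hypersurface in $\C^{n+1}$ whose Gauss map omits $D$. In particular, the Gauss map of every complete nonflat complex hypersurface meets $D$.
\end{theorem}

We shall use the classical fact that a general hypersurface of degree $d\ge2n-2$ contains no line. This holds because lines depend on $2n-2$ parameters, and containing a given line imposes $d+1$ conditions. The degree in Theorem \ref{generic} cannot be lowered, as the following variant of an observation of Za\u\i denberg (see \cite{PR}) shows.

\begin{example}
Let $D$ be a general hypersurface of degree $2n+1$. We claim that some line has contact of order at least $2n-1$ with $D$ at some point. These are $2n-1$ conditions on the compact $(2n-1)$-dimensional manifold of pointed lines. In affine coordinates $t,x_2,\dots,x_n$, consider the polynomial
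\[
t^{2n-1}+\sum_{i=2}^nx_it^{2i-4},
\]
and the line $x_i=a_i+b_it$ with the marked point $t=s$. At $a=b=s=0$ the conditions hold, and their linearization is
\[
(2n-1)s\,t^{2n-2}+\sum_{i=2}^n(a_i+b_it)t^{2i-4}=0 .
\]
So this solution is nondegenerate, and it persists for all nearby polynomials. The set of polynomials which have a solution is Zariski closed, and the claim follows.

Such a line is not contained in $D$, and it meets $D$ in at most three points. A linear image of the cylinder $\{e^{z_0}+e^{z_1}=1\}$ therefore has a Gauss map which omits $D$.
\end{example}

\begin{proof}[Proof of Theorem \ref{generic}]
Suppose that there is no such constant, and take $k$, $\Lambda$, $M'$ and $\gamma'$ as in Lemma \ref{blowup}. Since $D$ contains no line, we have $\Lambda\not\subset D$. As $\gamma'$ has rank $k$, it is not contained in $D$, and so it omits $D$.

Let $\pi\colon Z\to\Lambda$ be a log resolution of $(\Lambda,\Lambda\cap D)$ obtained by blowing up smooth centers lying over $D$. Write $E=\pi^{-1}(D)_{\rm red}=\sum E_i$, and regard $\gamma'$ as a map into $Z\setminus E$. Since $d-2n-1+k\ge2$, Fact \ref{PRfact} gives a nonzero section $\alpha$ of $K_Z(E)\otimes\pi^*\mathcal O(-2)$.

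Let $\omega=dd^c\log|z|^2$ be the Fubini--Study form, where $dd^c=\sqrt{-1}\,\partial\bar\partial/2\pi$. Let $\sigma_i$ be the canonical section of $\mathcal O(E_i)$, and fix smooth metrics with $\|\sigma_i\|\le1$. The class $\pi^*\mathcal O(1)-\sum b_iE_i$ is ample for suitable rational numbers $0<b_i<1$. So there are a K\"ahler form $\omega_Z$ and a smooth function $\chi$ on $Z$ such that
\[
\omega_Z=\pi^*\omega+dd^c\Bigl(\chi+\sum b_i\log\|\sigma_i\|^2\Bigr)\qquad\text{on }Z\setminus E .
\]
Put $b=\min b_i$. For small $\kappa>0$ define
\[
\varphi=\chi+\sum b_i\log\|\sigma_i\|^2+\kappa\sum\|\sigma_i\|^{2b},\qquad \Omega=\pi^*\omega+dd^c\varphi .
\]
Let $\nabla$ and $\Theta_i$ be the Chern connection and the Chern form of $\mathcal O(E_i)$. Then
\[
dd^c\|\sigma_i\|^{2b}=b^2\|\sigma_i\|^{2b-2}\,\frac{\sqrt{-1}}{2\pi}\langle\nabla\sigma_i,\nabla\sigma_i\rangle-b\|\sigma_i\|^{2b}\Theta_i .
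\]
Since $E$ has simple normal crossings, it follows that $\Omega$ is a K\"ahler form on $Z\setminus E$ and that
\begin{equation}\label{cone}
\Omega^k\ge c\prod\|\sigma_i\|^{2b-2}\,\omega_Z^k\qquad(c>0).
\end{equation}

Consider the smooth function $w=|\gamma'^*\alpha|^2\,e^{\varphi\circ\gamma'}\not\equiv0$ on $M'$. In a chart, $\gamma'^*\alpha=u\,d\zeta_1\wedge\dots\wedge d\zeta_k\otimes\nu^{\otimes2}$ with $u$ holomorphic, so $|\gamma'^*\alpha|=|u|\,|\nu|$. Hence $dd^c\log w=\gamma'^*\Omega$ wherever $w>0$. The form $\alpha$ has at most simple poles along $E$, and $e^\varphi\le C\prod\|\sigma_i\|^{2b}$. So \eqref{cone} gives $w\,dV\le C\,\gamma'^*\Omega^k$, where $dV$ is the volume form of $M'$. By the inequality of arithmetic and geometric means, $\Delta\log w\ge c\,w^{1/k}$ wherever $w>0$. Thus
\[
\Delta w\ge c\,w^{1+1/k}\qquad\text{on }M' .
\]

The Ricci curvature of $M'$ is bounded by the Gauss equation. By the Omori--Yau maximum principle \cite{Ya}, the function $G=(1+w)^{-1/2k}$ has a minimizing sequence along which $|\nabla G|\to0$ and $\liminf\Delta G\ge0$. But
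\[
c\Bigl(\frac{w}{1+w}\Bigr)^{1+1/k}\le G^{2k+2}\Delta w=-2k\,G\,\Delta G+2k(2k+1)|\nabla G|^2 .
\]
Along this sequence $w$ tends both to its supremum and to zero. This contradicts $w\not\equiv0$.
\end{proof}

\section{Algebraic submanifolds and special improper affine fronts}
We call an $n$-dimensional complex submanifold of $\C^m$ \emph{algebraic} if it is complete and its image lies in an algebraic variety of dimension $n$.

Such an $M$ covers a smooth affine variety on which $X$ is a finite morphism. To see this, let $Y$ be the normalization of the Zariski closure of $X(M)$. Let $Y_0$ be the connected open set of smooth points at which $Y\to\C^m$ is an immersion. Each germ of $M$ is a branch of the closure, so $X$ lifts to a local isometry $M\to Y_0$. This is a covering map, and $Y_0$ is complete. Every point of $Y$ is the end of a path of finite length in $Y_0$, so $Y_0=Y$.

We next recall the higher dimensional form of the representation formula \cite{BC,CDR}. Let $\alpha=(F,G)\colon M\to\C^n\times\C^n$ be an $n$-dimensional complex submanifold which is Lagrangian, that is, $\sum dF_j\wedge dG_j=0$. Put
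\[
x=G+\bar F,\qquad y=\bar F-G,\qquad \psi=\Bigl(x,\,-\int\langle y,dx\rangle\Bigr),
\]
where we pass to a covering if the integral has periods. The map $\psi\colon M\to\R^{2n+1}$ is an improper affine sphere wherever $x$ is an immersion. We call it a \emph{special improper affine front}, and we call it \emph{algebraic} if $\alpha$ is algebraic. Its \emph{Lagrangian Gauss map} is the Gauss map of $\alpha$. It takes values in the Lagrangian Grassmannian $LG(n)$, which has dimension $n(n+1)/2$. For $n=1$, the complete fronts of \cite{KN,Ma} are algebraic.

In the algebraic case the problem reduces to curves in every codimension.

\begin{theorem}\label{reduction}
Let $M$ be a nonflat algebraic submanifold of $\C^m$ of dimension $n$. Suppose that $\gamma$ omits hypersurfaces $D_1,\dots,D_q$ which have no common point on $\overline{\gamma(M)}$. Then there are an $(n-1)$-dimensional subspace $W\subset\C^m$ and a nonflat algebraic curve $S$ in $W^\perp$ with the following property. The Gauss image of $S\times W$ lies in $\overline{\gamma(M)}$, and for each $j$ it is either contained in $D_j$ or disjoint from it.
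\end{theorem}
\begin{proof}
We use induction on $n$. The case $n=1$ is trivial, so let $n\ge2$. We may assume that $M$ is a smooth affine variety and $X$ is finite. For large $t$ put
\[
\Sigma_t=\{|X|=t\},\qquad \mu(t)=\max_{\Sigma_t}|A| .
\]
The function $\mu$ is semialgebraic. We refer to \cite{BCR} for the facts on semialgebraic functions used below.

\emph{Step 1: $t\mu(t)$ is unbounded.} Suppose that it is bounded. Then around each point of $\Sigma_t$, $M$ is a graph of slope at most one over a tangent ball of radius $ct$. Let $D_j=\{P_j=0\}$, and put
\[
u_j=\log\bigl(|f|^{\deg P_j}/|P_j(f)|\bigr),
\]
where $f$ is any local lift of $\gamma$. This function is plurisubharmonic, and we normalize $P_j$ so that $u_j\ge0$. On each of our graphs we can choose $f$ with $1\le|f|\le C$. So there $u_j$ differs by a bounded amount from a positive pluriharmonic function, and the Harnack inequality applies to $1+u_j$.

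A connected Stein manifold of dimension at least two has one end, and $|X|^2$ has finitely many critical values. So $\Sigma_t$ is connected for large $t$. The volume of $\{|X|\le2t\}$ is $O(t^{2n})$, so $\Sigma_t$ is covered by a bounded number of intrinsic balls of radius $ct/4$ centered on it. Therefore
\[
\max_{\Sigma_t}u_j\le C\bigl(1+\min_{\Sigma_t}u_j\bigr).
\]
By hypothesis, $\min_ju_j$ is bounded on $M$. Hence some $u_j$ is uniformly bounded on $\Sigma_t$ for a sequence $t\to\infty$. By the maximum principle it is bounded on $M$. For every monomial $Q$ of degree $\deg P_j$, the function $Q(f)/P_j(f)$ is then a bounded regular function on an affine variety, so it is constant. Thus $\gamma$ is constant, which is a contradiction.

\emph{Step 2: a limit with a line factor.} By Step 1, $\mu(t)\sim ct^a$ with $c>0$ and $a>-1$. Choose a semialgebraic curve $p(t)\in\Sigma_t$ with $|A|(p(t))=\mu(t)$. The Puiseux expansion shows that $\frac d{dt}X(p(t))$ tends to a unit vector $\xi$, and that $\gamma(p(t))$ tends to an $n$-plane $T$ containing $\xi$. Put
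\[
X_t=\mu(t)\bigl(X-X(p(t))\bigr).
\]
For large $t$ the second fundamental form of $X_t$ has norm at most $2$ on the ball of radius $\sqrt{t\mu(t)}$ about $p(t)$. So Lemma \ref{limit} gives a complete nonflat limit $M_\infty$. The varieties $X_t(M)$ all have the same degree, so $M_\infty$ is algebraic by the compactness of the Chow variety.

Near $p(t)$, $X_t$ is the graph of a map $F_t$ over a fixed ball in $T$, and the $F_t$ are uniformly bounded. Each Taylor coefficient of $F_t$ at the origin is a bounded semialgebraic function of $t$, so it has a limit. Hence $F_t$ converges to a map $F$ as $t\to\infty$, without passing to a subsequence. For small real $s$ put $t'=t+s/\mu(t)$. Then $\mu(t')/\mu(t)\to1$ and $X_t(p(t'))\to s\xi$, and the arc from $p(t)$ to $p(t')$ stays in the graph of $F_t$. Comparing $F_t$ with $F_{t'}$, we get $F(z+s\xi)=F(z)$. By analyticity, $\xi$ is tangent to $M_\infty$ everywhere.

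\emph{Step 3: induction.} Let $M'$ be the component through the base point of $M_\infty\cap\xi^\perp$. It is a nonflat algebraic submanifold of dimension $n-1$. Its Gauss map is the restriction of that of $M_\infty$, up to the linear embedding $T'\mapsto T'\oplus\C\xi$. Its image lies in $\overline{\gamma(M)}$. By the Hurwitz theorem, the image is contained in or disjoint from each $D_j$. The $D_j$ which are disjoint from it have no common point on its closure, since the other $D_j$ contain that closure. We now apply the induction hypothesis to $M'$.
\end{proof}

\begin{corollary}\label{algebraic}
\begin{enumerate}
\item[(i)] The Gauss map of a nonflat algebraic hypersurface in $\C^{n+1}$ omits at most $2n$ hypersurfaces, of arbitrary degrees, in general position in $\PP^n$.
\item[(ii)] If the Lagrangian Gauss map of an algebraic special improper affine front in $\R^{2n+1}$ is nonconstant, then it omits at most $n(n+1)$ hypersurface sections in general position on $LG(n)$.
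\end{enumerate}
\end{corollary}
\begin{proof}
Let $V$ be $\PP^n$ or $LG(n)$, let $N=\dim V$, and suppose that $q>N$ hypersurfaces in general position on $V$ are omitted. Take $S$ and $W$ as in Theorem \ref{reduction}. In both cases the points of $V$ which contain $W$ form a line $L$, and $S$ is a plane curve whose Gauss map takes values in $L$. For $LG(n)$, this line is $\PP(W'/W)$, where $W'$ is the symplectic complement of $W$.

The Gauss map of $S$ omits at most two points of $L$, by the argument of \cite[Section 2]{KN}, which we recall. We may assume that $S$ is a compact Riemann surface of genus $g$ with $r\ge1$ punctures. Let $e$ be the degree of its Gauss map. The differential of a general linear function has $e$ zeros, and it has a pole of order at least two at each puncture. So $2g-2\le e-2r$. If three points were omitted, the Riemann--Hurwitz formula would give $2g-2\ge e-r$, which is impossible.

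Choose two points of $L$ which include the omitted ones. Each $D_j$ either contains $L$, or meets $L$ in a nonempty set of omitted points. So each $D_j$ contains one of the two points, and $q\le2N$.
\end{proof}

Both bounds are attained. For (i) this is Example \ref{cylinders}. For (ii), take the Lagrangian cylinder
\[
\{F_1G_1=1,\ F_2=\dots=F_n=0\},
\]
whose Gauss image is a line in $LG(n)$ minus two points. Example \ref{cylinders} with $V=LG(n)$ provides $n(n+1)$ omitted hyperplane sections in general position.

Replacing $F_1G_1=1$ by $e^{F_1}+e^{G_1}=1$ gives a transcendental special improper affine front, with $\alpha$ complete, which omits $3n(n+1)/2$ hyperplane sections in general position. We do not know whether this number is maximal for $n\ge2$.

\end{document}
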